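# Convergence of stability ordered cycle expansions for intermittent diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that cycle expansions for intermittent diffusion converge under a sharp stability cutoff $\Lambda$. For almost every smooth map, the error bounds predicted by Dettmann and Cvitanović hold, up to a factor $\Lambda^\varepsilon$, exactly when they decay no faster than $\Lambda^{-1/2}$; otherwise the true exponent is $1/2$.

## I. Introduction

Averages in a chaotic system can be written as sums over combinations of periodic orbits. For hyperbolic systems it is natural to order these sums by period. For intermittent systems long orbits can carry large weights, and ordering by stability was proposed instead [2,3].

Dettmann and Cvitanović [1] tested this proposal on a diffusive map with intermittency exponent $\alpha$. From a single family of cycles they predicted errors of order $\Lambda^{-1/(1+\alpha)}$ for flow conservation and $\Lambda^{-(1-\alpha)/(1+\alpha)}$ for the diffusion constant. They supported the method numerically and left its convergence as an open problem. Later work improved the numerics by smoothing and resummation [4,5], and continued determinants analytically in the variable conjugate to the period [6]. There are also fast rigorous algorithms that work with the map itself instead of its cycles [7]. We know of no published convergence proof for the truncation of ref. [1].

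We study the map of ref. [1] together with all smooth symmetric deformations of its outer branches, and find the following.

1. For **every** such map the truncation converges, with error $O(\exp(-c\sqrt{\log\Lambda\log\log\Lambda}))$.
2. For **almost every** map the predicted bounds hold, up to $\Lambda^\varepsilon$, when $\alpha\ge1$ (flow conservation) or $1/3\le\alpha<1$ (diffusion). Below these thresholds the predictions fail, and the exponent is exactly $1/2$.
3. For a **residual** set of maps no power law holds, so "almost every" cannot be replaced by "every".

Spectral estimates give power savings in the counting of prime cycles [8,9], but they do not suffice here. They bound the logarithm of the zeta function by a power of the frequency, whereas a sharply truncated cycle expansion is governed by the zeta function itself. The same obstacle is known for Beurling's generalized integers [10], and the contour and rate in item 1 come from that theory. For item 2 we prove a bound of Lindelöf type. Randomizing the phases of periodic orbits follows Naud and Gossart [11] (see also [12]). The new steps are a count of the correlated families of orbits, valid for high moments and for pseudocycles, and the lower bounds.

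We first describe the maps, then define the expansions and prove convergence. We next treat typical maps, prove the lower bounds, and end with what remains open.

## II. Diffusion in intermittent maps

Let $I=[-1/2,1/2]$, fix $\alpha>0$, and put $\gamma=\alpha/(1+\alpha)$. The reduced map of ref. [1] has three increasing branches onto $I$, labelled by the jumps $-,0,+$ between cells. The central branch is $x(1+2|2x|^\alpha)$ on an interval $[-x_*,x_*]$; call its inverse $g_0$.

We keep this branch and let the outer branches have inverses $g(x)$ and $-g(-x)$. Here $g$ belongs to the set $\mathcal G$ of $C^\infty$ maps of $I$ onto $[x_*,1/2]$ with $0<g'<1$. The map of ref. [1] is one member of this family. The diffusion constant is
$$D=\lim_{n\to\infty}\langle\hat n^2\rangle/2n,$$
where $\hat n$ is the sum of the first $n$ jumps and the initial point is uniform in $I$.

We regard each string $a=0^k\pm$ as a single *letter*, with duration $\tau_a=k+1$, jump $\hat n_a=\pm1$, and inverse branch
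$$G_a(x)=\hat n_a\,g_0^k(g(\hat n_ax)).$$
For a word $w=a_1\dots a_n$, durations and jumps add, $G_w=G_{a_1}\circ\dots\circ G_{a_n}$, and $I_w=G_w(I)$. If $x_w$ is the fixed point of $G_w$, the stability is $\Lambda_w=e^{\ell_w}=1/G_w'(x_w)$. Prime cycles other than the marginal fixed point correspond to primitive cyclic words.

Throughout, $c,C>0$ and $\rho<1$ are constants that may change from line to line. We have
$$|I_a|\asymp\tau_a^{-1/\gamma},\qquad G_a'\le\lambda<1,\qquad |(\log G_a')^{(r)}|\le C_r\quad(r\ge1).\tag{1}$$
Indeed, for $x\in[x_*,1/2]$ the points $x_j=g_0^j(x)$ satisfy $x_j\asymp j^{-1/\alpha}$ and $x_j-x_{j+1}\asymp x_j/j$, while $|(\log g_0')^{(i)}(x_j)|\le C_ix_j^{\alpha-i}$. The $j$th term of $\log(g_0^k)'=\sum_{j<k}\log g_0'(x_j)$ therefore varies by $O(j^{-2})$, so $dx_j/dx\asymp x_j/j$. By induction on $r$, the $r$th derivative of $x_j$ is $O(x_j/j)$ and that of the $j$th term is $O(j^{-2})$.

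It follows that
$$G_w'\asymp|I_w|\asymp\Lambda_w^{-1},\qquad\sum_{|w|=n}|I_w|=1,\qquad\sum_a\tau_a^b|I_a|^\sigma<\infty\ \text{ if }\sigma>(1+b)\gamma.\tag{2}$$
Taking $\gamma<\sigma<1$ shows that, for some $K_0$, the intervals $I_w$ with $|w|=n$ and $\ell_w>K_0n$ have exponentially small total length.

The expanding map with inverse branches $G_a$ has a positive invariant density, under which the letters form an exponentially $\psi$-mixing sequence. Let $S_k$ be the sum of the jumps of the first $k$ letters. It has mean zero by symmetry. It obeys the invariance principle with some variance $\varsigma^2$, and $\langle\max_{k\le n}S_k^4\rangle=O(n^2)$ [13]. The jump is not a coboundary, since it is nonzero on the fixed point $+$, so $\varsigma^2>0$.

For $\alpha<1$ the mean duration $\bar\tau$ is finite. The number $k(n)\le n$ of letters completed in $n$ steps then satisfies $k(n)/n\to1/\bar\tau$ almost everywhere. A random change of time and uniform integrability give
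$$D=\varsigma^2/2\bar\tau>0.\tag{3}$$

To define "almost every", fix any $g_*\in\mathcal G$ and a smooth $\varphi$ supported in $(-1,1)$ with $\varphi(v)=v$ for $|v|\le2/3$. Put
$$g(y)=g_*(y)+\kappa\sum_{j\ge1}e^{-j^2}\sum_{i=0}^{2^j}\theta_{ji}\,2^{-j}\varphi\big(2^j(y+\tfrac12)-i\big).\tag{4}$$
The $\theta_{ji}$ are independent, with a common density that is smooth on $\mathbb R$ and supported in $[-1,1]$. For small $\kappa>0$ these maps lie in a compact subset of $\mathcal G$, as close to $g_*$ as we please, on which (1) and (2) are uniform.

## III. Cycle expansions

A pseudocycle $\pi$ is a finite set of distinct prime cycles. Its stability is the product of theirs, and its duration and jump are the sums. The cycle expansions are the Dirichlet series
$$(F,A,B)(s)=\sum_\pi(-1)^{\#\pi}\,(1,\ \hat n_\pi^2,\ \tau_\pi)\,\Lambda_\pi^{-s},\qquad s=\sigma+it.$$
Let $F_\Lambda,A_\Lambda,B_\Lambda$ be the sums at $s=1$ restricted to $\Lambda_\pi\le\Lambda$. The quantities computed in ref. [1] are the flow conservation error $F_\Lambda$ and the estimate $D_\Lambda=A_\Lambda/2B_\Lambda$. All statements involving $B$ or $D$ assume $0<\alpha<1$.

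**Theorem 1.** *For every $g\in\mathcal G$ there is $c>0$ such that $F_\Lambda$ and $D_\Lambda-D$ are $O(\exp(-c\sqrt{\log\Lambda\log\log\Lambda}))$.*

**Theorem 2.** *For almost every map (4) and every $\varepsilon>0$,*
$$F_\Lambda=O\big(\Lambda^{-\min\{\frac12,\frac1{1+\alpha}\}+\varepsilon}\big),\qquad D_\Lambda-D=O\big(\Lambda^{-\min\{\frac12,\frac{1-\alpha}{1+\alpha}\}+\varepsilon}\big).$$
*Moreover, $F_\Lambda$ is not $O(\Lambda^{-1/2-\varepsilon})$ if $\alpha\le1$, and $D_\Lambda-D$ is not $O(\Lambda^{-1/2-\varepsilon})$ if $\alpha\le1/3$.*

**Theorem 3.** *For $g$ in a residual subset of $\mathcal G$ in the $C^\infty$ topology, neither $F_\Lambda$ nor $D_\Lambda-D$ is $O(\Lambda^{-\varepsilon})$ for any $\varepsilon>0$.*

Write $Z_n[c]=\sum_{|w|=n}c_w\Lambda_w^{-s}$. For $\sigma>1$, the Euler product and the parity symmetry give
$$F=\exp\Big(-\sum_n\frac{Z_n[1]}n\Big),\quad A=-FQ,\quad B=-FP,$$
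$$Q=\sum_n\frac{Z_n[\hat n^2]}n,\qquad P=\sum_n\frac{Z_n[\tau]}n.$$
Dropping the signs and allowing repeated cycles gives the series $1/F$, $Q/F$ and $P/F$. Their coefficients dominate those of $F$, $A$ and $B$, and they are $O(u^C)$ on $\sigma=1+1/u$ as $u\to\infty$.

Let $L\phi=\sum_a(G_a')^s\,\phi\circ G_a$ act on Lipschitz functions on $I$.

**Lemma 1.** *(a) $F$ and $A$ extend holomorphically to $\sigma>\gamma$, and $B$ to $\sigma>2\gamma$. Also $F(1)=0$, $B(1)\ne0$ and $D=A(1)/2B(1)$.*

*(b) Suppose that $\sigma_*>\gamma$ and*
$$\|L^n\|\le C|t|^C\rho^n\qquad(n\ge0,\ \sigma_*\le\sigma\le2,\ |t|\ge t_0).\tag{5}$$
*Then $Z_n[1]$ and $Z_n[\hat n^2]$ obey bounds of the same form, and so does $Z_n[\tau]$ if $\sigma_*>2\gamma$.*

*Proof.* We use Ruelle's telescoping argument [14]. Insert the factor $e^{\beta\hat n_a}(1+\xi\tau_a)$ into $L$, with $\beta,\xi$ small and $\xi=0$ unless $\sigma>2\gamma$. Write $L^n\phi=\sum_{|w|=n}\psi_w\,\phi\circ G_w$.

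Let $\Delta_v\phi=\phi(x_v)-\phi(x_{v^-})$, where $v^-$ is $v$ without its last letter and the second term is absent if $|v|=1$. Summing over prefixes gives
$$Z_n:=\sum_{|w|=n}\psi_w(x_w)=\sum_{k=1}^n\sum_{|v|=k}\Delta_v(L^{n-k}\psi_v),\tag{6}$$
$$L^n\phi=\sum_{k=1}^n\sum_{|v|=k}(\Delta_v\phi)\,L^{n-k}\psi_v+E_n\phi,$$
where $E_n\phi=\sum_w\psi_w\,(\phi\circ G_w-\phi(x_w))$. Since $\|\Delta_v\|\le|I_{v^-}|$, (1) and (2) give
$$\|E_k\|+\sum_{|v|=k}\|\Delta_v\|\,\|\psi_v\|\le C(1+|s|)\rho^k.$$

This proves (b) for $Z_n[1]$. Each of $\hat n_w^2$ and $\tau_w$ is a sum of at most $n^2$ terms that modify the weights of at most two letters. For each term, (6) holds with at most two factors $L$ replaced by operators of norm $O(1+|s|)$. The rest of (b) follows.

For (a), $L^n-E_n$ is compact, so $L$ has essential spectral radius at most $\rho$. Near given parameter values, choose $\rho<\rho'<1$ with no spectrum on the circle of radius $\rho'$. Let $\Pi$ be the finite rank projector for the spectrum outside this circle. Multiplying the identity for $L^n$ by $\Pi$, taking the trace and subtracting from (6) gives
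$$Z_n-\operatorname{tr}\Pi L^n=O(n\rho'^n)$$
locally uniformly. Hence the weighted Euler product continues holomorphically as
$$F(s,\beta,\xi)=\det(1-\Pi L)\exp\Big(-\sum_n\frac{Z_n-\operatorname{tr}\Pi L^n}n\Big).$$
At $\beta=\xi=0$ we have $A=\partial_\beta^2F$ and $B=\partial_\xi F$.

At $(1,0,0)$, $L$ is the Perron–Frobenius operator and has the simple eigenvalue $\mu=1$. Near this point $F$ is $1-\mu$ times a nonvanishing function. Perturbation theory gives $\mu_\beta=0$, $\mu_{\beta\beta}=\varsigma^2$ and $\mu_\xi=\bar\tau$, and (3) completes the proof. ∎

**Lemma 2.** *Let $\Phi$ be $F$, $A$ or $B$, with dominating series $\Phi^+$. Suppose that on $\sigma\ge1-d_0$, $\Phi$ is holomorphic, and $\Phi^+$ is holomorphic for $|t|\ge t_0$. Let $u=\log\Lambda$ and $T$ be large, and let $1/u\le d\le d_0$. If $Y\ge1$ bounds $|\Phi|$ and $|\Phi^+|$ for $1-d\le\sigma\le2$, $t_0\le|t|\le T^2$, then*
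$$|\Phi_\Lambda-\Phi(1)|\le Cu^CY\,(T^{-1}+e^{-du}\log T).$$

*Proof.* The integral $\frac1{2\pi i}\int e^{xz+z^2/T^2}dz/z$ along $\operatorname{Re}z=1/u$ differs from the unit step in $x$ by at most $e^{-T^2x^2/4}$. Therefore
$$\Big|\Phi_\Lambda-\frac1{2\pi i}\int\Phi(1+z)e^{uz+z^2/T^2}\frac{dz}z\Big|\le\frac CT\Big|\int\Phi^+(1+z)e^{uz+z^2/T^2}dz\Big|.$$
On the left, move the part $|\operatorname{Im}z|\le T^2$ of the contour to $\operatorname{Re}z=-d$. This gives $\Phi(1)+O(Ye^{-du}\log(uT))$. On the right, move only the parts $t_0\le|\operatorname{Im}z|\le T^2$. The integral is then $O(u^C+Y+YTe^{-du})$. Contributions from heights $T^2$ and above are suppressed by the Gaussian. ∎

*Proof of Theorem 1.* We use Dolgopyat's estimate for countable full branch expanding maps (ref. [15], Proposition 7.4, and ref. [16], Sec. 2). Under (1) and (2), it gives (5) for some $\sigma_*<1$, unless there are a $C^1$ function $H$ and constants $c_a$ with $\log G_a'=c_a+H\circ G_a-H$ for all $a$.

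Intermittency excludes this alternative. Comparing the letters $0^k+$ and $0^{k+1}+$ would make $\log g_0'-H\circ g_0+H$ constant on each $I_{0^k+}$. These intervals tile $(0,1/2]$, so by continuity the function would equal its limit at $0$, which is zero. Then $(g_0^k)'$ could not tend to zero, contradicting (1).

For $\sigma\ge1-d$ with $d$ small, Hölder's inequality and (2) give $|Z_n[1]|\le Ce^{Cnd}$. The same bound with a factor $n^2$ holds for the other two sums. Use these bounds for $n\le C\log T$, and Lemma 1(b) for larger $n$. For $t_0\le|t|\le T^2$ this gives
$$|\log F|\le CT^{Cd}\log\log T,\qquad|P|+|Q|\le CT^{Cd}\log^2T.$$
Take $\log T=\sqrt{u\log u}$ and $d=c\log\log T/\log T$ with $c$ small. Then $Y=T^{o(1)}$ and $du\ge\frac c2\log T$, so Lemmas 2 and 1(a) give the theorem. ∎

## IV. Typical maps

We now take $g$ from (4). For a large frequency $T$ put
$$j=\lfloor(\log T)^{1/3}\rfloor,\qquad\delta=2^{1-j},\qquad m=\lceil(\log\log T)^2\rceil,\qquad h=m^4.$$
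We condition on all coefficients outside level $j$; the estimates will be uniform in them. Setting the coefficients of level $j$ to zero defines the *base map*.

A *path* is a word $w=a_1\dots a_n$ together with points $x_{i-1}=G_{a_i}(x_i)$. It is *open* if $x_n$ is prescribed and *closed* if $x_n=x_w$. We put $\ell=-\log G_w'(x_n)$. The path samples $g$ at its *visits* $y_i=\hat n_{a_i}x_i$, $1\le i\le n$. In a family of paths, a visit is *isolated* if, for the base map, every other visit is more than $\delta$ away.

**Lemma 3.** *Consider a family of paths with $O(\log T)$ letters in all and an isolated visit. Let $\Theta=\sum_\nu t_\nu\ell_\nu$ with $T\le|t_\nu|\le2T$. Let $\mathcal A$ be an amplitude whose derivatives of order $r\ge0$ in each $\theta_{ji}$ are at most $C_r(\log T)^r\mathcal A_0$. Then for every $R$,*
$$|\mathbb E\,\mathcal Ae^{i\Theta}|\le C_RT^{-R}\mathcal A_0,\qquad\mathbb E\min(1,2/|\Theta|)\le T^{-1+o(1)}.$$

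*Proof.* Put $\kappa_j=\kappa e^{-j^2}=T^{-o(1)}$. By contraction, level $j$ moves each visit by $O(\kappa_j2^{-j})$ and changes $\sum\ell_\nu$ by $o(1)$. The bump nearest the isolated visit therefore always has slope $1$ there, and its support contains no other visit. Let $\theta$ be its coefficient.

For each path,
$$\ell=-\sum_i\big[\log g'(y_i)+\log(g_0^{k_i})'(g(y_i))\big].$$
Differentiating the contracting recursion for the visits and using (1) gives $\partial_\theta y_i=O(\kappa_j2^{-j})$ and $|\partial_\theta^ry_i|\le C_r$. Hence
$$|\partial_\theta\Theta|\ge T\kappa_j(1-C2^{-j}\log T)=T^{1-o(1)},\qquad|\partial_\theta^r\Theta|\le C_rT\log T.$$
Each integration by parts in $\theta$ gains $T^{-1+o(1)}$, which proves the first bound. The second follows by taking $\Theta$ as the variable of integration. ∎

To count families with no isolated visit, we code the visits themselves. They obey $y_{i-1}=\pm g_0^{k_i}(g(y_i))$, with sign $\hat n_{a_{i-1}}\hat n_{a_i}$. For the first letter we take $a_0=a_n$ in a closed path and $\hat n_{a_0}=1$ in an open one. The pairs $(k_i,\pm)$ form the *folded word*. Folding is at most two-to-one, and the folded cylinders $J_v$ also satisfy (1) and (2). The *$r$-block* of a visit consists of the next $r$ folded letters, read cyclically in a closed path.

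Write $\star=(0,+)$. The cylinders of a given length that contain $\pm1/2$ are those of the two *end words* $(0,\pm)\star\dots\star$. Bounded distortion gives
$$\operatorname{dist}(y,\partial J_v)\ge c^{|v'|}|J_v|\quad\text{if }y\in J_{vv'}\text{ and }v'\text{ is not an end word.}\tag{7}$$
The right side exceeds $\delta$ if $|v|,|v'|\le h^3$ and all letters of $v$ have $\tau_a\le e^{h^4}$.

Call a letter *large* if $\tau_a>e^{h^2}$. For $b\in\{0,1\}$ put $\sigma_b=\max\{1/2,(1+b)\gamma\}$.

**Lemma 4.** *Fix $\sigma>\sigma_b$ and let $N\asymp\log T$. Give each family the weight $\prod_\nu e^{-\sigma\ell_\nu}\prod_{a\ \mathrm{large}}\tau_a^b$. In each of the following classes, the families with at most $N$ letters and no isolated visit have total weight at most $e^{o(N)}$:*

*(i) tuples of paths of a common length $n\ge h^3$, all closed or all open with a given endpoint;*

*(ii) pairs or quadruples of pseudocycles.*

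*Proof. Step 1: large letters.* By (2), the weights of all letters sum to $O(1)$, and those of the large letters to $O(e^{-ch^2})$. Families with more than $Nh^{-3/2}$ large letters thus have total weight at most $C^Ne^{-cN\sqrt h}$. We discard them.

*Step 2: all but $o(N)$ visits share their $h$-block with another visit.* Set aside the following visits, $o(N)$ in all:

- those whose $h$-block contains a large letter;
- the $h+1$ visits preceding each maximal run of at least $h^2-1$ letters $\star$;
- the last $h+h^2$ visits of each open path.

At most one visit has an unshared block $\star^h$. Any remaining visit with block $v\ne\star^h$ satisfies (7) with $|v'|=h^2$. Its $\delta$-close partner therefore lies in the interior of $J_v$. The partner has block $v$ too, unless it is among the last $h$ visits of an open path. There are $o(N)$ such visits, and each is interior to at most one $J_v$. This proves the claim.

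*Step 3: a single word.* Consider folded words $w$ of length at most $N$, with $o(N)$ large letters and $o(N)$ subwords of length $m$ that occur only once. We show that their total weight is $e^{o(N)}$, using the parsing of Ziv and Lempel [17].

Read $w$ from the left. If the subword of length $m$ starting at $i$ has already started at some $i'<i$, record $(i,i')$ and jump to $i+m$. Otherwise call $i$ *free* and move to $i+1$. The length, the records and the free letters determine $w$. There are at most $(N^2+1)^{N/m}=e^{o(N)}$ lists of records.

Let $U$ be the set of free positions $i$ whose letter is not large and whose subword recurs at some $i^*>i$. Let $X$ be the set of other free positions. Then $|X|=o(N)$, so $X$ can be chosen in $e^{o(N)}$ ways. The positions $i^*$ are distinct and are not free.

Write $|J_w|\asymp\exp(-\sum u_i)$, where $u_i\ge0$ is the contribution of letter $i$ to the logarithmic derivative. Then $u_{i^*}=u_i+O(\lambda^m)$, and $N\lambda^m\to0$. Since $2\sigma>1$, and $\tau_{a_i}^be^{-\sigma u_i}\le1$ for large letters, the weight of $w$ is at most
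$$C\prod_{i\in U}e^{-u_i}\prod_{i\in X}\tau_{a_i}^be^{-\sigma u_i}.$$
The set $U$ consists of $o(N)$ intervals. By (2), summing over the letters of one interval, or over one letter of $X$, costs a bounded factor. The total is $e^{o(N)}$.

*Step 4: reduction to a single word.* In case (i), concatenate the folded words. There are at most $N/h^3$ cuts, which affect $o(N)$ subwords and cost $e^{o(N)}$ in distortion and signs. Steps 2 and 3 then apply.

In case (ii), each prime cycle folds to one or two copies of a primitive folded cycle, and each of the latter occurs at most twice in a pseudocycle. Call it *short* if its length is at most $m^2$.

Short cycles that occur repeatedly and have no large letter contribute a factor at most $\prod_p(1+C\Lambda_p^{-2\sigma})=O(1)$. We claim that the other short cycles have total length $o(N)$, and so contribute $C^{o(N)}$. This is clear for those with a large letter or with no shared $h$-block.

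Suppose then that a short cycle occurs once and shares a block. Two periodic sequences that agree for the sum of their periods coincide [18], so the block is shared with a cycle longer than $h/2$. That cycle has $\lfloor h/4\rfloor$ consecutive visits whose next $\lfloor h/2\rfloor$ letters identify the short cycle. Hence there are $O(N/h)$ such short cycles, of total length $O(N/m^2)$, and the claim follows.

Finally, if a visit in a long cycle shares its $h$-block with a short cycle of length $d$, its $m$-block recurs $d$ steps later in the long cycle. So all but $o(N)$ of the $m$-blocks of long cycles are repeated among the long cycles. Concatenate these cycles. The at most $N/m^2$ cuts, signs and assignments to pseudocycles cost $e^{o(N)}$, and Step 3 applies. ∎

*Proof of the upper bounds in Theorem 2.* Fix $\sigma_*\in(\sigma_b,1)$, and consider $\sigma_*\le\sigma\le2$, $T\le|t|\le2T$. We estimate $Z_n$ in three ranges of $n$.

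*Intermediate lengths.* Let $h^3\le n\le K\log T$, with $K$ arbitrary. Let $S=\sum_{|w|=n}c_we^{-s\ell}$ be a sum over closed paths, or over open paths ending at $x$. Assume that the $c_w$ are deterministic and $|c_w|\le n^2\max_i\tau_{a_i}^b$.

Choose $q$ with $K'\log T\le N=2qn\le3K'\log T$, where $K'\ge K$, and expand $\mathbb E|S|^{2q}$. By Lemma 3, tuples with an isolated visit contribute $O(C^NT^{-R})$ for every $R$. To the others apply Lemma 4 with exponent $\sigma_*-\eta$, where $\eta=(\sigma_*-\sigma_b)/2$. The coefficients cost a further $(n^2e^{h^2})^{N/n}=e^{o(N)}$, and the unused exponent gains $\lambda^{\eta N}$. Thus
$$\mathbb E|S|^{2q}\le\lambda^{\eta N/2},\qquad\mathbb P(|S|>\lambda^{\eta n/4})\le\lambda^{\eta N/4}.$$

Taking $K'$ large makes this probability smaller than any prescribed power of $1/T$. The derivatives of $S$ in $s$ and $x$ are at most $T^C$, so a grid of polynomial size controls all $s$ and $x$. By Borel–Cantelli along $T=2^k$, almost surely for large $T$,
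$$|S|\le C\rho^n,\tag{8}$$
simultaneously for any $T^C$ prescribed choices of the coefficients. Here $\rho$ does not depend on $K$.

*Large lengths.* We deduce (5) from (8). For Lipschitz $\phi$,
$$L^n\phi(x)=\phi(-\tfrac12)\sum_wG_w'(x)^s+\int_I\phi'(v)\sum_{w:\,G_w(x)>v}G_w'(x)^s\,dv.$$
The inner sum runs over a final segment of the words, in the left to right order of their intervals. This order does not depend on $g$.

For $n\le K\log T$ and $C_1$ large, (2) shows that words with $\prod_i\tau_{a_i}>T^{C_1}$ contribute at most $\rho^n$. Only polynomially many words, and hence segments, remain. So (8) gives $\|L^n\phi\|_\infty\le T\rho^n\|\phi\|$. This bound also holds trivially for $n<h^3$.

For a fixed large $k$, (1) and (2) give
$$\|L^k\phi\|\le CT\|\phi\|_\infty+\tfrac12\|\phi\|.$$
Iteration yields $\|L^n\|\le CT^2\rho^n$ for $n\le K\log T$, with a new $\rho$ still independent of $K$. For $K$ large the right side is at most $\rho^{n/2}$ at $n=\lfloor K\log T\rfloor$, and submultiplicativity proves (5).

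Now use Lemma 1(b) for $n$ beyond a large multiple of $\log T$, and (8) below it. The terms with $n\ge h^3$ then contribute $O(1)$ to $\log F$ and $Q$, and also to $P$ when $b=1$.

*Small lengths.* The terms with $n<h^3$ contribute at most $C^{h^3}=T^{o(1)}$ to $P$ and $Q$. For $\log F$ we need more. The term $n=1$ is bounded, so let $2\le n<h^3$. Words containing a letter with $\tau_a>e^{h^4}$ contribute $o(1)$ to $Z_n[1]$. Words with imprimitive folding contribute $O(1)$, since $2\sigma>1$.

Group the rest by folded cycle as $\sum_pc_p\Lambda_p^{-s}$, with $0\le c_p\le2n$. By (7) with $|v|=n$ and $|v'|=n+1$, distinct visits of these cycles are more than $\delta$ apart. Hence a tuple has an isolated visit whenever some cycle occurs in it exactly once.

Put $r_p=2c_p\Lambda_p^{-\sigma}$, evaluated for the base map, so that $\sum r_p^2\le Cn\lambda^{(2\sigma-1)n}$. Choose $q$ as before. Using $e^x-x\le e^{x^2}$, the $2q$-tuples without an isolated visit contribute at most
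$$(2q)!\,[z^{2q}]\prod_p(e^{r_pz}-r_pz)\le\Big(Cq\sum_pr_p^2\Big)^q\le(CN)^q\lambda^{(\sigma_*-1/2)N}.$$
The other tuples are negligible by Lemma 3. Markov's inequality at height $(\log T)^{2/3}$, followed by the same grid argument, shows that almost surely $Z_n[1]=O((\log T)^{2/3})$ in this range.

Altogether $\log F=o(\log T)$, so we have the Lindelöf bounds
$$|F|^{\pm1},\ |Q|\le|t|^{o(1)}\quad(\sigma\ge\sigma_*>\sigma_0),\qquad|P|\le|t|^{o(1)}\quad(\sigma\ge\sigma_*>\sigma_1).$$
Apply Lemma 2 with $T=\Lambda$ and $d=1-\sigma_*$, and let $\sigma_*$ decrease to $\sigma_b$ along a sequence. Since $1-\gamma=1/(1+\alpha)$ and $1-2\gamma=(1-\alpha)/(1+\alpha)$, the upper bounds follow. ∎

## V. Lower bounds

Scatter in stability ordered expansions has been attributed to shadowing combinations broken by the cutoff [1,4]. We show that fluctuations of square root size survive, by correlating the expansion with a sum over cycles that never come close to themselves.

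*Proof of the lower bounds in Theorem 2.* In the stated ranges $\sigma_b=1/2$, where $b=0$ for $F$ and $b=1$ for $D$. Put $a_\pi=(-1)^{\#\pi}$ or $a_\pi=(-1)^{\#\pi}(\hat n_\pi^2-2D\tau_\pi)$, respectively. Then
$$\mathcal E(v)=\sum_{\ell_\pi\le v}a_\pi/\Lambda_\pi$$
equals $F_\Lambda$ or $2B_\Lambda(D_\Lambda-D)$ at $\Lambda=e^v$.

Let $n$ be even and $T=e^{n/K_1}$, where $K_1$ is a fixed integer. Let $\mathcal P$ be the set of prime cycles $p$ with $n$ letters, $\hat n_p=0$, no large letter, and $n$ distinct folded $(h-1)$-blocks. This set does not depend on $g$.

Words with $\hat n_w=0$ have $\sum|I_w|\ge c/n$, as one sees by splitting them in half and using symmetry and Cauchy–Schwarz. Words with a large letter have total weight $O(ne^{-ch^2})$. Words with a repeated block have total weight $O(n^2\lambda^h)$, because the second occurrence is determined by the preceding letters. Hence
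$$\sum_{p\in\mathcal P,\ \ell_p\le K_0n}\Lambda_p^{-1}\ge cn^{-2}.$$

Fix a smooth $\chi\ge0$, equal to $1$ near $0$, supported in an interval shorter than $\frac12\log(1/\lambda)$. Let $u$ range over a sufficiently fine grid of $O(n)$ points in $[n\log(1/\lambda),K_0n]$. Define
$$M(t)=\sum_\pi a_\pi\chi(\ell_\pi-u)\Lambda_\pi^{-1/2-it},\qquad W(t)=\sum_{p\in\mathcal P}\chi(\ell_p-u)\Lambda_p^{-1/2-it},$$
$$V=\frac1T\int_T^{2T}M\overline W\,dt=V_0+V_1.$$
Here $V_0$ collects the terms in which $\pi$ is $p$ or its mirror image. In these terms $a_\pi$ is $-1$ for $F$ and $2D\tau_p$ for $D$, so they all have the same sign. Thus $|V_0|\ge cn^{-3}$ for some $u$.

Every pair $(\pi,p)$ contributing to $V_1$ has an isolated visit. Otherwise (7) would force all $n$ of the $h$-blocks of $p$ to occur in $\pi$. These visits contribute $\ell_p+o(1)$ to $\ell_\pi$. Any further visit would add at least $\log(1/\lambda)$, which the support of $\chi$ forbids. Since the $(h-1)$-blocks are distinct, each block determines the next, so $\pi$ would be $p$ or its mirror image.

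Now expand $\mathbb E|V_1|^2$ over quadruples $(\pi,p,\pi',p')$. Because $D$ is random, we do this separately for the coefficients $\hat n_\pi^2$ and $\tau_\pi$. Quadruples with an isolated visit are negligible by Lemma 3. For the others, the second bound of Lemma 3, applied to the pair $(\pi,p)$, gives
$$\mathbb E\Big|\frac1T\int_T^{2T}e^{it(\ell_p-\ell_\pi)}dt\Big|\le T^{-1+o(1)}.$$
Their total weight is $e^{o(n)}$ by Lemma 4(ii); we may let $\sigma$ decrease to $1/2$ there because every $\ell$ is $O(n)$. So the second moments are at most $T^{-1/2}$. Lemmas 3 and 4 likewise give $\mathbb E|W(t)|^2\le e^{o(n)}$.

By Borel–Cantelli, almost surely for every $K_1$, all large $n$ and all $u$,
$$|V_1|\le CT^{-1/8},\qquad\frac1T\int_T^{2T}|W|\,dt\le T.$$
In particular $|V|\ge cn^{-3}$ for some $u$.

If $\mathcal E(v)=O(e^{-(1/2+\varepsilon)v})$, partial summation gives $|M(t)|\le CTe^{-\varepsilon u}$, and so $|V|\le CT^2\lambda^{\varepsilon n}$. For $K_1$ large this is exponentially small in $n$, a contradiction. ∎

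*Proof of Theorem 3.* For an integer $u$ put $t_u=e^{u^3}$. Let $\mathcal O_u$ be the interior of the set of $g$ for which $\cos(t_u\ell_w)>1/2$ whenever $\ell_w\le2u$.

Given $g$, consider the primitive folded cycles with $\ell_p\le3u$. They have $O(u)$ letters, so the itineraries of distinct visits differ within $O(u)$ letters. By (7), the visits are at least $2r=e^{-Cu^2}$ from each other. Except for the visit of $\star$, they are also this far from $\partial I$.

Choose one visit $y_p$ on each cycle, and add $\sum_pc_pr\varphi((y-y_p)/r)$ to $g$. The cycles stay in place, and suitable $c_p=O(1/t_u)$ make every $t_u\ell_p$ a multiple of $2\pi$. As $u\to\infty$ the perturbation tends to zero in $C^\infty$, and it changes all $\ell_w$ by factors $1+o(1)$ uniformly. The new map thus lies in $\mathcal O_u$. Therefore the maps lying in infinitely many $\mathcal O_u$ form a residual set.

The same bumps show that, on an open dense set, the words $+$ and $0+$ share their stabilities only with their mirror images. Take $g$ in both sets. Let $\Psi=1$ for flow conservation, and $\Psi=Q-2DP$ for diffusion. The latter series has coefficients $2(1-2D)$ and $2(1-4D)$, which cannot both vanish. In either case, then, $|\Psi|\ge c$ on some vertical line far to the right.

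Suppose the error is $O(\Lambda^{-4d})$, where we may take $d>0$ small. By partial summation, $F\Psi=O(|t|)$ for $\sigma\ge1-3d$. For large $|t|$, Dolgopyat's estimate and Lemma 1(b) show that $\log F$ is holomorphic there and that $\Psi=O(|t|^C)$.

Take circles centred on the vertical line and reaching $\sigma=1-3d$. Jensen's formula bounds the mean of $|\log|\Psi||$ on them by $O(\log|t|)$. The same bound follows for the positive part of $\log|F|$, and then for its absolute value, since its mean is $O(1)$. The Schwarz formula gives $\log F=O(\log|t|)$ for $\sigma\ge1-2d$.

For $s=1-d+it_u$, Mellin inversion gives
$$\sum_w\frac{\Lambda_w^{-s}}{|w|}\exp(-\Lambda_we^{-u})=-\frac1{2\pi i}\int_{\operatorname{Re}z=1}\log F(s+z)\,\Gamma(z)e^{uz}dz.$$
Moving the part $|\operatorname{Im}z|\le t_u/2$ to $\operatorname{Re}z=-d$ shows that this is $O(u^3)$.

Now let $g\in\mathcal O_u$. The terms with $\ell_w>2u$ contribute $o(1)$, and all other terms have positive real part. Those with $|w|=n=\lfloor u/K_0\rfloor$ and $\ell_w\le u$ alone contribute at least $c\lambda^{-dn}/n$. This grows exponentially in $u$, a contradiction. ∎

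## VI. Conclusion

The sharp stability cutoff converges for the map of ref. [1] and for all its deformations in $\mathcal G$. For typical maps its error is bounded by the larger of the intermittent power law and a fluctuation of order $\Lambda^{-1/2}$, up to $\Lambda^\varepsilon$. For the diffusion constant the two exchange roles at $\alpha=1/3$, well before the phase transition at $\alpha=1$.

Several questions remain. Theorem 2 applies to almost every map in an arbitrarily small random perturbation of the map of ref. [1], but it does not decide the exponent for that one map. Theorem 3 shows that smoothness alone cannot decide it. Where the intermittent power law dominates, we have proved only the upper bound. We have also not treated $\alpha\le0$, or $D_\Lambda$ for $\alpha\ge1$.

Finally, the counting in Lemma 4 uses little more than expansion and the separation of orbits with different itineraries. It would be interesting to extend it to flows with incomplete symbolic dynamics, where stability ordering is most useful.
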